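\documentclass[aps,amsmath,amssymb]{revtex4}
\begin{document}
\title{Exact representations and rigorous bounds for the front velocity in the reaction-diffusion system $A\leftrightarrow 2A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the front of the hard core process $A\leftrightarrow 2A$ on a chain, whose velocity has so far been estimated by uncontrolled closures of the master equation. We obtain exact representations of the velocity that cover all rates, and prove that it is a real analytic function of the rates. We also prove that the closure which keeps $\ell$ sites behind the front converges to it exponentially fast in $\ell$. Explicit upper and lower bounds are derived. When annihilation is at least as fast as hopping, they give a closed formula whose relative error never exceeds $1/6$ and vanishes in the dilute limit. In the same region the error of the two site self consistent method approaches $1/4$.
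\end{abstract}
\maketitle

The invasion of an unstable phase by a stable one is a basic problem of nonequilibrium physics \cite{sar}. For the reaction $A\leftrightarrow 2A$, mean field theory leads to the Fisher-Kolmogorov equation, and the velocity follows from a linear analysis of the leading edge. If a site can hold only one particle, the leading edge consists of a few strongly correlated particles and this analysis fails. Finding the velocity then becomes a many body problem.

In this paper the process lives on $\mathbb Z$. On each bond, the hops $10\to01$ and $01\to10$ occur at rate $D\ge0$ each, the births $10\to11$ and $01\to11$ at rate $\epsilon>0$ each, and the annihilations $11\to10$ and $11\to01$ at rate $W\ge0$ each. The product measure of density
\[
\rho=\frac{\epsilon}{\epsilon+W},\qquad q=1-\rho,\qquad \epsilon q=W\rho ,
\]
is reversible. As in \cite{kt1}, we start with the left half in equilibrium and the right half empty. The front $X_t$ is the rightmost particle, and $X_0=0$. We write $\zeta_t$ for the set of particles and $\eta_j$, $j\ge1$, for the occupancy of the site $X_t-j$. The process $\eta$ has generator $L$ and starts from the product measure $\mu$ of density $\rho$. Counting the jumps of the front gives \cite{pts}
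\begin{equation}\label{drift}
\frac{d}{dt}EX_t=E\,v(\eta),\qquad v(\eta)=\epsilon-(W-D)\eta_1 .
\end{equation}
We want the velocity $V=\lim_{t\to\infty}EX_t/t$. The existence of this limit will come out of the derivations.

The model is solvable on the line $W=D$, where $V=\epsilon$ \cite{ba}. For $W=0$, Bramson et al.\ \cite{bcd} proved uniqueness of the stationary state seen from the front and found the asymptotics of $V$ as $D\to\infty$. The case $D=0$ is the biased annihilating branching process \cite{ns}. Its growth was studied through submartingales in \cite{sud}, and results for all $\epsilon/W$ are given in \cite{mst}.

For general rates the available formulas are approximations. Replacing $\eta_1$ by $\rho$ in Eq.~(\ref{drift}) gives $V\approx\rho(\epsilon+D)$ \cite{pts}, and for $W=0$ there is Kerstein's two particle representation \cite{ker}. Kumar and Tripathy \cite{kt1} keep $\eta_1,\dots,\eta_\ell$ and take site $\ell+1$ to be independently occupied with probability $\rho$. This defines a chain with $2^\ell$ states and generator $P_\ell LP_\ell$, where $P_\ell=\mu(\,\cdot\,|\eta_1,\dots,\eta_\ell)$. Its stationary law is unique, since births can always fill the window. We call the stationary mean of $v$ the $\ell$ site velocity $V_\ell$; it is a rational function of the rates. Their two site self consistent method (TSSCM) \cite{kt2} takes $\ell=1$ and makes the density at the second site a quadratic function of that at the first. It gives $V_{\rm T}=\epsilon-(W-D)P$, where
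\begin{equation}\label{tsscm}
(\epsilon+D)^2(P^3+2P^2)+(5\epsilon^2+6\epsilon D+8\epsilon W+8WD)P=8\epsilon(\epsilon+D).
\end{equation}
These schemes were tested by simulation. To our knowledge none has an error estimate, and the convergence of $V_\ell$ has not been proved.

Here we prove the following three statements.

(A) \emph{$V$ is a real analytic function of $(\epsilon,W,D)$ on the whole range $\epsilon>0$, $W\ge0$, $D\ge0$, boundary included. It is given exactly by the convergent series (\ref{series}) for $D\ge W$ and by the formula (\ref{resolvent}) for $D<W$.}

(B) \emph{For all rates there are $C,c>0$ such that $|V-V_\ell|\le Ce^{-c\ell}$. For $D\ge W$ the same bound holds for every closure, self consistent or not, that satisfies the balance equations of the first $\ell$ sites.}

(C) \emph{For $D\ge W$, with $\sigma=(\epsilon+\sqrt{9\epsilon^2+16\epsilon D})/4$,}
\begin{equation}\label{bound1}
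\epsilon\,\frac{D+\sigma}{W+\sigma}\le V\le\rho(\epsilon+D).
\end{equation}
\emph{For $D\le W$,}
\begin{equation}\label{bound2}
V_-:=\epsilon\,\frac{\epsilon+2D}{\epsilon+2W}\;\le\;V\;\le\;
\rho(\epsilon+D)-\frac{\rho^2(W-D)^2}{2(2\epsilon+W+D)}=:V_+ ,
\end{equation}
\emph{and $V_+/V_-\le1+\min(2/5,\,5\rho/2)$.}

We treat $D\ge W$ by a renewal argument and $D\le W$ by a quadratic form estimate, and then join the two regions. Below, $C$ and $c$ are positive constants that may change from line to line.

Both parts use a known relation with the biased voter model \cite{sl,ssv}. Let $\kappa=D-W\ge0$. Call a bond with unlike ends a wall. Let $\xi_t$ be the process, with generator $\mathcal L$, in which each wall becomes $11$ at rate $\epsilon+W$, becomes $00$ at rate $W$, and has its ends exchanged at rate $\kappa$. We identify $\xi$ with its set of ones.

The particle process is built from exchanges at rate $\kappa$, births at rate $\epsilon$, and jumps at rate $W$ that merge with any particle at the target site. These moves preserve unions, so $\zeta_t$ is monotone in $\zeta_0$. Reading them backwards in time gives the duality
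\begin{equation}\label{dual}
\Pr(\zeta_t\cap\xi_0\ne\emptyset)=\Pr(\zeta_0\cap\xi_t\ne\emptyset).
\end{equation}
There is also a thinning relation. If $\zeta_0$ is obtained by keeping each one of $\xi_0$ independently with probability $\rho$, then $\zeta_t$ is obtained in law from $\xi_t$ in the same way. Indeed, let $m$ and $o$ be the one site laws of densities $\rho$ and $0$. The master operator of a bond annihilates $mm$ and $oo$, and it sends $mo$ to $(\epsilon+W)(mm-mo)+W(oo-mo)+\kappa(om-mo)$.

We only need interfaces, that is, configurations $\xi$ with ones far to the left and zeros far to the right. Let $R$ be the rightmost one, and call the zeros to its left holes. Let $Z$ be the number of holes, $N$ the number of walls, and
\[
M=R-Z=\sum_{i>0}\xi_i-\sum_{i\le0}(1-\xi_i).
\]
An interface with $N=1$ is a step. Each wall rings at rate $\Gamma=\epsilon+W+D$. At successive rings $M$ changes independently by $+1,-1,0$, with probabilities
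\[
(p_1,p_2,p_3)=(\epsilon+W,\,W,\,\kappa)/\Gamma .
\]
A ring adds at most two walls, so there is no explosion.

We begin with the region $D\ge W$. Start from a step, and let $J\ge1$ be the first ring after which $\xi$ is again a step. Let $\tau$ be the time of this ring. We call this piece of trajectory a cycle. The key estimate is
\begin{equation}\label{tail}
\Pr(\tau>k)+\Pr(J>k)\le Ce^{-ck},
\end{equation}
with constants uniform on compact subsets of $\{\epsilon>0,\ D\ge W\ge0\}$. Positive recurrence of related voter interfaces was proved in \cite{ss,ssy} by counting inversions. To obtain exponential tails we use the empty intervals of \cite{bbd} instead.

For $I=[i,j]$ of length $n\ge0$, let $f_I(\zeta)$ indicate that $I$ is empty and that there is a particle to the right of $j$. Let $\mathcal G$ act on the index $I$ by moving each end outwards at rate $D+\epsilon$ and inwards at rate $D$. For $n\ge1$, only the two bonds at the ends of $I$ can change $f_I$. Inspecting them shows that the particle generator sends $f_I$ to
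\begin{equation}\label{empty}
\mathcal Gf_I-\kappa\Big(\zeta_{i-1}\zeta_i\,f_{[i+1,j]}+\zeta_j\zeta_{j+1}\prod_{i\le k<j}(1-\zeta_k)\Big).
\end{equation}
Averaging $f_I$ over the thinning of $\xi$ gives
\[
F_I=q^{|\xi\cap I|}c_j,\qquad c_j=1-q^{|\xi\cap(j,\infty)|}\qquad(0^0=1).
\]
By the thinning relation and Eq.~(\ref{empty}),
\[
\mathcal LF_I\le\mathcal GF_I-\kappa\rho^2q^{n-1}(\xi_{i-1}\xi_ic_j+\xi_j\xi_{j+1}).
\]
We subtract the bulk value $G_I=q^nc_j$. Since $D-(D+\epsilon)q=\kappa\rho$,
\[
\mathcal GG_I=2\kappa\rho^2q^{n-1}c_j+Dq^{n-1}(c_{j-1}-c_j)-(D+\epsilon)q^{n+1}(c_j-c_{j+1}).
\]
Put $\phi_n=\sum_{|I|=n}(F_I-G_I)\ge0$, so that $\phi_0=0$.

We sum the last two displays over $j$, using three facts. First, $\sum_j(c_{j-1}-c_j)=1$. Second, $\sum_j\mathcal Lc_j$ is the drift $v$ averaged over the thinning, and so it is positive. Third, $0\le c_j\le1$ and $c_j=0$ for $j\ge R$, so each of $\sum_jc_j(1-\xi_{i-1}\xi_i)$ and $\sum_j(c_j-\xi_j\xi_{j+1})$ is at most $2Z$. The result is
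\begin{equation}\label{phi}
\mathcal L\phi_n\le2D(\phi_{n-1}-\phi_n)+2(D+\epsilon)(\phi_{n+1}-\phi_n)+4Dq^{n-1}(1+Z).
\end{equation}
Take $s=(2D+2\epsilon)/(2D+\epsilon)>1$. As $q\le D/(D+\epsilon)$, we have $sq<1$. Also $\phi_n\le nZq^{(n-Z)^+}$, so $\Psi=\sum_ns^n\phi_n$ is finite. Equation (\ref{phi}) gives
\[
\mathcal L\Psi\le-\gamma_0\Psi+C_0(1+Z),\qquad\gamma_0=\epsilon(s-1),\quad C_0=\frac{4Ds}{1-sq}.
\]

The function $\Psi$ controls long runs of holes. The short runs are controlled by $Z$. Each of the $N-1$ walls other than the last fills a hole at rate $\epsilon+W$ and creates one at rate at most $W$. The last wall creates one at rate $\kappa$. Hence
\[
\mathcal LZ\le\kappa-\epsilon(N-1).
\]
An interval of $n$ holes contributes at least $\rho^2$ to $\phi_n$. Fewer than $n$ holes in each run fail to be the right end of such an interval. Therefore, for every $n\ge1$,
\[
Z\le nN+s^{-n}\Psi/\rho^2 .
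\]
Fix $n$ with $(C_0+1)s^{-n}\le\rho^2\gamma_0/2$, and set $U=1+\Psi+(C_0+1)nZ/\epsilon$. Writing $C_0Z=(C_0+1)Z-Z$ and combining the last three displays, we get
\begin{equation}\label{lyap}
\mathcal LU\le-\tfrac12\gamma_0\Psi-Z+C\le-cU+C .
\end{equation}

On a set $\{U\le u\}$, both $Z$ and $N\le2Z+1$ are bounded. From such a set, the probability of being at a step one time unit later is bounded below, since the holes can be filled one by one. This and Eq.~(\ref{lyap}) are the standard minorization and drift conditions for the unit time chain of interfaces modulo translation. They give an exponential moment for the time to reach a step, with bounds depending only on the constants in the two conditions and on the initial value of $U$ (Ref.~\cite{mt}, Chap.~15). After the first ring of a cycle we have a step or the single shape with $Z=1$. This proves Eq.~(\ref{tail}) for $\tau$.

Over a cycle, $M$ and $R$ change by the same amount. That amount is at most the number of rings of the last wall, which is a Poisson process of rate $\Gamma$ evaluated at $\tau$. On the other hand, $M$ is a random walk in the ring number, with drift $\epsilon/\Gamma$. So if $J>k$, either this walk has gained less than $\epsilon k/2\Gamma$ at some ring after the $k$th, or the Poisson count at $\tau$ is at least $\epsilon k/2\Gamma$. Both events have exponentially small probability, and Eq.~(\ref{tail}) follows.

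We now return to the front. Start $\xi_t$ from $(-\infty,0]$, and let $w_t$ be the distance from its leftmost zero to $R$, with $w_t=-1$ for a step. During a cycle $w_t\le2J$. The first rings of cycles occur at rate at most $\Gamma$, so
\begin{equation}\label{width}
\sup_tE(w_t-\ell)^+\le\Gamma E\big[\tau(2J-\ell)^+\big]\le Ce^{-c\ell}.
\end{equation}
Let $h_t(\eta)=EX_t$ for an arbitrary initial $\eta$, with $X_0=0$. By Eq.~(\ref{dual}) and reflection, $\Pr(X_t\ge x)=\Pr(x\in\zeta_0+\xi_t)$, where $+$ denotes the sum of sets. Hence $h_t(\eta)=EM(\zeta_0+\xi_t)$.

Since $\xi_t\subset\zeta_0+\xi_t\subset(-\infty,R]$, Eq.~(\ref{width}) shows that $h_t(\eta)-EM(\xi_t)$ is bounded uniformly in $t$ and $\eta$. If $\eta$ and $\eta'$ agree on the first $\ell$ sites, the two sums of sets can differ only at holes to the left of $R-\ell$. Thus
\begin{equation}\label{local}
|h_t(\eta)-h_t(\eta')|\le Ce^{-c\ell}\quad\text{for all }t .
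\end{equation}

Let $N_k$ be the number of walls after $k$ rings. Over a cycle, the mean gain of $M$ is $\epsilon EJ/\Gamma$ and the mean duration is $\Gamma^{-1}E\sum_{k<J}1/N_k$. The renewal reward theorem then gives, for every initial state,
\begin{equation}\label{series}
V=\epsilon\;\frac{\sum_{\mathcal C}\pi(\mathcal C)\,J}{\sum_{\mathcal C}\pi(\mathcal C)\sum_{k<J}N_k^{-1}},
\qquad\pi(\mathcal C)=\prod_{k<J}\frac{p_{a_k}}{N_k}.
\end{equation}
The sums run over all cycles $\mathcal C$, each specified by the successive walls that ring and the types $a_k\in\{1,2,3\}$ of their moves.

The numerator and denominator are power series in $p_1,p_2,p_3$ with nonnegative rational coefficients. At $(p_1+\delta,p_2+\delta,p_3+\delta)$ both are at most $E'[J(1+3\delta)^J]$, where $E'$ refers to the probabilities $(p_a+\delta)/(1+3\delta)$. These come from admissible rates close to the given ones. By the uniformity in Eq.~(\ref{tail}), the expectation is finite for small $\delta>0$. The denominator is at least one at physical rates. Consequently the right side of Eq.~(\ref{series}) is holomorphic in a complex neighbourhood of every point with $D\ge W\ge0$.

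To prove (B) in this region, let $\nu$ be any probability law with $\nu(Lf)=0$ for all functions $f$ of $\eta_1,\dots,\eta_\ell$. An example is the stationary law of the $\ell$ site chain, extended by $\mu$. Write $h_t=h_t'+h_t''$, where $h'_t$ is $h_t$ evaluated with all sites beyond $\ell$ emptied. We estimate $Lh_t''$ by Eq.~(\ref{local}). The moves of the front and of the bonds $(j,j+1)$ with $j\le\ell$ contribute at most $C\ell e^{-c\ell}$. A bond with $j>\ell$ contributes at most $Ce^{-cj}$. Since $Lh_t=e^{tL}v-v$ and $\nu(Lh_t')=0$,
\[
|\nu(e^{tL}v)-\nu(v)|\le C\ell e^{-c\ell}.
\]
The time average of $\nu(e^{tL}v)$ is $\nu(h_t)/t$, which tends to $V$. Decreasing $c$ to absorb the factor $\ell$, we obtain (B) for $D\ge W$.

The upper bound in Eq.~(\ref{bound1}) follows from thinning. Given $\xi_t$ and the position of the front, the site behind the front is occupied with probability at most $\rho$, and $\epsilon+\kappa\rho=\rho(\epsilon+D)$.

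For the lower bound we follow the few particle idea of \cite{ker,bcd} and delete all but the two rightmost particles after each move. By monotonicity this can only slow the front. Let $\pi_*$ be the stationary probability of a single particle, and $\pi_k$ that of two particles with $k$ empty sites between them. Balancing the probability flows gives
\[
\epsilon\pi_*=W\pi_0,\qquad 2D\pi_k=(2D+\epsilon)\pi_{k+1}+2\epsilon\sum_{j>k}\pi_j .
\]
The solution is $\pi_k=\pi_0(1-\epsilon/\sigma)^k$ with $\pi_0=\epsilon/(W+\sigma)$. Then $V\ge\epsilon+\kappa\pi_0$, which completes the proof of Eq.~(\ref{bound1}).

We turn to the region $0\le D\le W$, $W>0$. For $D<W$ the voter rate $\kappa$ is negative and monotonicity is lost. We work instead in $L^2(\mu)$, as is done for walkers in a dynamic environment in \cite{abf}, but our estimate needs no small parameter. Choose the unit of time so that $\epsilon+W=1$. Then $\epsilon=\rho$ and $W=q$, and we put
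\[
\Delta=W-D,\qquad y=\sqrt q,\qquad\omega=(1-y)^2,\qquad r=\frac{2D+\rho}{1+q}\le1,\qquad g=\eta_1-\rho .
\]
For a function $f$ let $f_a(\eta)=f(a,\eta_1,\eta_2,\dots)$, $a=0,1$, and $Tf=Df_0+\epsilon f_1$. Since $\|f\|^2=q\|f_0\|^2+\rho\|f_1\|^2$, we have $\|T\|\le1$.

The forward jumps of the front contribute $T$ to $L$. The backward jumps contribute
\[
qT^*f=[D(1-\eta_1)+W\eta_1]\,f(\eta_2,\eta_3,\dots).
\]
The rest of $L$ is self adjoint, and local functions form a core. We have $L1=0$ and $Tg=\rho\Delta$, and a direct computation gives $L^*1=(\rho\Delta/q)\,g$. Let $A$ be the compression of $-L$ to the functions of mean zero. If $A$ is coercive, then
\[
\frac{d}{dt}\mu(e^{tL}g)=\frac{\rho\Delta}{q}\langle g,e^{-tA}g\rangle
\]
decays exponentially. Since $v=\rho(\epsilon+D)-\Delta g$, integration gives
\begin{equation}\label{resolvent}
V=\rho(\epsilon+D)-\frac{\rho\Delta^2}{q}K,\qquad K=\langle g,A^{-1}g\rangle .
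\end{equation}
The same computation gives $V_\ell$, with $A$ replaced by $A_\ell=P_\ell AP_\ell$.

We therefore study $Q_D(f)=-\langle f,Lf\rangle$. Put $B(f,h)=\langle f-qh,f-h\rangle$ and $f_*=2f_1-f_0$. Collecting the moves,
\begin{align}
Q_D(f)&=\mathcal E_D(f)+\epsilon q\|f_1-f_0\|^2+DB(f,f_0)+\epsilon B(f,f_1)\nonumber\\
&=\mathcal E_D(f)+(D+\tfrac\epsilon2)B(f,f_0)+\tfrac\epsilon2B(f,f_*).\label{form}
\end{align}
Here $\mathcal E_D$ is the Dirichlet form of the bonds $(j,j+1)$, $j\ge1$. With $f^{ab}$ denoting $f$ with the two sites of a bond set to $a,b$, that bond contributes
\[
\rho q\,\mu\big[\epsilon(f^{11}-f^{10})^2+\epsilon(f^{11}-f^{01})^2+D(f^{10}-f^{01})^2\big].
\]
This expression remains nonnegative down to the formal value $D=-\epsilon/2$. Since $Q_D$ is affine in $D$,
\begin{equation}\label{split}
Q_D=rQ_W+(1-r)\big[\mathcal E_{-\epsilon/2}+\tfrac\epsilon2B(f,f_*)\big].
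\end{equation}
Thus we can compare with the solvable line $D=W$. Comparison with this model in equilibrium was used in \cite{hmt}.

On the line $D=W$, consider the semigroup $f\mapsto E[y^{X_t}f(\eta(t))]$. Its generator $L_y$ is obtained from $L$ by replacing $T+qT^*$ with $y(T+T^*)$, so it is self adjoint. Its form is
\[
S(f)=Q_W(f)+\omega\langle f,Tf\rangle=\mathcal E_W(f)+\epsilon q\|f_1-f_0\|^2+W\|f-yf_0\|^2+\epsilon\|f-yf_1\|^2 .
\]
We claim that
\begin{equation}\label{gap}
S(f)\ge3\omega\|f\|^2\qquad\text{if }\mu(f)=0 .
\end{equation}

For an interface $\xi$, let $u_\xi$ be $y^{-Z}$ times the indicator that $\eta_j=0$ whenever $R-j$ is a hole. It has norm one, and such functions span all local functions. Let $\xi^{(k)}$ be $\xi$ with its $k$ rightmost ones removed. In a thinning of $\xi$, the front is the rightmost one of $\xi^{(k)}$ with probability $\rho q^k$, and then $X-M(\xi)=Z(\xi^{(k)})-k$. Hence
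\[
E\big[y^{X-M(\xi)}f(\eta)\big]=\langle n_\xi,f\rangle,\qquad n_\xi=\rho\sum_{k\ge0}y^ku_{\xi^{(k)}},\qquad\|n_\xi\|\le2 .
\]
Moreover $\rho u_\xi=n_\xi-yn_{\xi^{(1)}}$, so every local function is a finite combination of the $n_\xi$. The thinning relation gives
\[
\langle n_\xi,e^{tL_y}f\rangle=E\big[y^{M_t-M_0}\langle n_{\xi_t},f\rangle\big].
\]

If $\xi_t$ is a step, then $n_{\xi_t}$ is constant and does not contribute when $\mu(f)=0$. Otherwise $N\ge3$ at all earlier times, because no walls are created when $\kappa=0$. Also $(y-1)+q(y^{-1}-1)=-\omega$, so $y^{M_t-M_0}\exp(\omega\int_0^tN)$ is a positive local martingale. The last display is therefore at most $2\|f\|e^{-3\omega t}$ in modulus. For local $f$ of mean zero this gives $\langle f,e^{tL_y}f\rangle\le C_fe^{-3\omega t}$. The spectral theorem now yields Eq.~(\ref{gap}).

Next we bound the last term of Eq.~(\ref{split}). Let $\mu(f)=0$ and $d=\mu(f_1-f_0)$. Then $\langle g,f\rangle=\rho qd$ and $\mu(f_*)=(1+q)d$. Minimizing over the mean zero part of $f_*$ gives
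\[
B(f,f_*)\ge q(1+q)^2d^2-\frac{\rho^2}{4q}\|f\|^2 .
\]
Now $1-r=2\Delta/(1+q)$. Since $\Delta\le q$, $r\ge\rho/(1+q)$ and $\rho^2\le4\omega$, the negative term costs at most
\[
\frac{\Delta\rho^3}{4q(1+q)}\|f\|^2\le\frac{r\rho^2}{4}\|f\|^2\le r\omega\|f\|^2 .
\]
On the other hand, Eq.~(\ref{gap}) and $\|T\|\le1$ give $Q_W-\omega\|f\|^2\ge S-2\omega\|f\|^2\ge S/3$. We arrive at the central inequality
\begin{equation}\label{coercive}
Q_D(f)\ge\frac r3S(f)+(1-r)\mathcal E_{-\epsilon/2}(f)+\Delta\rho q(1+q)d^2 .
\end{equation}
In particular $Q_D(f)\ge\gamma\|f\|^2$ with $\gamma=r\omega>0$. Thus Eq.~(\ref{resolvent}) holds throughout $0\le D\le W$.

The bounds (\ref{bound2}) follow from Eq.~(\ref{coercive}). Let $u=A^{-1}g$, so that $K=Q_D(u)=\rho q\,d(u)>0$. The last term of Eq.~(\ref{coercive}) gives $\Delta(1+q)K\le\rho q$. Hence
\[
V\ge\rho(\rho+D)-\frac{\rho^2\Delta}{1+q}=\frac{\rho(\rho+2D)}{1+q}=V_- .
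\]

For the other direction, note that the antisymmetric part of $L$ is $\frac\rho2(T-T^*)$ and that $Tg$ is constant. Therefore
\begin{equation}\label{test}
\rho q=\langle g,Au\rangle=Q_D(g,u)-\Lambda(u),\qquad\Lambda(f)=\tfrac\rho2\langle g,Tf\rangle,\quad\Lambda(g)=0,
\end{equation}
where $Q_D(\cdot,\cdot)$ is the symmetric bilinear form of $Q_D$. With $\bar f_{ab}=\mu(f|\eta_1=a,\eta_2=b)$,
\[
\langle g,Tf\rangle=\rho q\big[D(\bar f_{01}-\bar f_{10})+\rho(\bar f_{11}-\bar f_{10})+D(\bar f_{10}-\bar f_{00})\big].
\]
Equation (\ref{coercive}) implies $3Q_D\ge\mathcal E_D+r\epsilon q\|f_1-f_0\|^2$, and so
\[
3Q_D(f)\ge\rho q\big[D(\bar f_{01}-\bar f_{10})^2+\rho(\bar f_{11}-\bar f_{10})^2+rq(\bar f_{10}-\bar f_{00})^2\big].
\]
Since $D\le rq$, the Schwarz inequality gives $\Lambda(f)^2\le\beta Q_D(f)$, where
\[
\beta=\tfrac34\rho^3q(2D+\rho)\le\tfrac34\rho^2q .
\]
From Eq.~(\ref{form}),
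\[
Q_D(g)=\rho q[2+2D+\rho(\rho+D)]\le\rho q(2+2D+\rho).
\]
Split $u$ into a multiple of $g$ and a part $Q_D$-orthogonal to $g$. Equation (\ref{test}) then yields $(\rho q)^2\le[Q_D(g)+\beta]K$. Thus $K\ge\rho q/[2(1+\rho+D)]$, which is $V\le V_+$.

Using $\rho+D=1-\Delta$ and $\Delta\le q$, we find
\[
\frac{V_+}{V_-}-1=\frac{\rho\Delta\,[4(\rho+D)+\rho\Delta]}{2(2-\Delta)(\rho+2D)}\le\frac{\rho\Delta(4+\Delta)}{2(2-\Delta)}\le\frac{\rho(1-\rho)(5-\rho)}{2(1+\rho)} .
\]
The last expression is at most $5\rho/2$. It is at most $2/5$ provided $4-21\rho+30\rho^2-5\rho^3\ge0$. For $\rho\le0.45$ this cubic is at least $4-21\rho+27.75\rho^2$, which has negative discriminant, and on $[0.45,1]$ the cubic is increasing. This completes (C).

For (B) in this region we use the weight method of Combes and Thomas \cite{ct}. The operator $A$ is block tridiagonal with respect to the projections $\Pi_j=P_j-P_{j-1}$, $j\ge1$. The blocks between $\Pi_j$ and $\Pi_{j+1}$ come only from the bond $(j,j+1)$, whose generator has norm at most $2$, and from $T$ or $qT^*$. So they have norm at most $3$.

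Let $\Theta=\sum_{j\le\ell}e^{\theta j}\Pi_j$ with $\sinh\theta=\gamma/12$. Then $\|\Theta A_\ell\Theta^{-1}-A_\ell\|\le6\sinh\theta=\gamma/2$. For $u_\ell=A_\ell^{-1}g$, coercivity gives $\|\Theta u_\ell\|\le2e^\theta\|g\|/\gamma$. The residual is $Au_\ell-g=\Pi_{\ell+1}A\Pi_\ell u_\ell$, and $\|A^{-1}\|\le1/\gamma$. We obtain the explicit estimate
\begin{equation}\label{rate}
|V-V_\ell|\le\frac{6\rho^2\Delta^2}{\gamma^2}\,e^{-\theta(\ell-1)} .
\end{equation}
This proves (B) for the remaining rates.

It remains to finish (A). Write $D=xq$. On functions of mean zero, the bilinear form of $A$ is affine in $x$, and its coefficients are bounded in the norm $S^{1/2}$. By Eq.~(\ref{coercive}) it stays coercive in this norm for complex $x$ within some distance $\delta$ of $[0,1]$. The same $\delta$ works for all real $\rho$ near a given $\rho_0\in(0,1)$. By the Lax-Milgram theorem, Eq.~(\ref{resolvent}) defines a function $V(\rho,x)$ that is holomorphic in $x$ and uniformly bounded on this set.

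The derivation of Eq.~(\ref{resolvent}) used only coercivity, so this function is also the true velocity for real $x$ slightly above $1$. There it coincides with the series (\ref{series}). By the identity theorem, $V(\rho,x)$ is jointly holomorphic near $(\rho_0,1)$.

The measure $\mu$ changes with $\rho$, so analyticity in $\rho$ does not follow from the form estimate. We transport it from $x=1$ by a classical argument for separately analytic functions \cite{sic}. Suppose that $V$ is jointly holomorphic near $(\rho_0,x_0)$, with $x_0\in[0,1]$, and write
\[
V=\sum_kb_k(\rho)(x-x_0)^k .
\]
On a small disc about $\rho_0$ the $b_k$ are holomorphic, and $|b_k|\le Ca^{-k}$ for some $a>0$. On the real diameter of this disc, $|b_k|\le C\delta^{-k}$. The two constants theorem in each half disc gives
\[
|b_k(\rho)|\le C\big(a^{\alpha}\delta^{1-\alpha}\big)^{-k},
\]
where $\alpha$ is the harmonic measure of the semicircle seen from $\rho$. It tends to zero as $\rho\to\rho_0$. Hence $V$ is jointly holomorphic near $(\rho_0,x)$ whenever $|x-x_0|<\delta$. Finitely many such steps cover $[0,1]$. By homogeneity in the rates, (A) holds wherever $W>0$.

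Near a point with $W=0<D$, the series (\ref{series}) applies directly. Near $W=D=0$, the series and $V$ are both analytic in $D$ for each fixed small $W>0$, and they agree for $D\ge W$. They therefore agree for $0\le D\le W$ as well. This completes (A).

We can now compare with the earlier estimates. By (C), the formula $\rho(\epsilon+D)$ of \cite{pts} is an upper bound for all rates. For $D\le W$, the harmonic mean
\begin{equation}\label{best}
V_*=\frac{2V_+V_-}{V_++V_-}\qquad\text{satisfies}\qquad\frac{|V_*-V|}{V}\le\frac{V_+-V_-}{V_++V_-}\le\min\Big(\frac16,\frac{5\rho}4\Big),
\end{equation}
and it is exact at $D=W$.

For $D=0$ and $\epsilon/W\to0$, Eq.~(\ref{bound2}) gives $V\sim\epsilon^2/(2W)$. In the same limit Eq.~(\ref{tsscm}) gives
\[
V_{\rm T}=\frac{\epsilon}{8}P(P^2+2P+5)\sim\frac{5\epsilon^2}{8W} .
\]
The TSSCM is therefore too large by $25\%$ there, and its worst error on $D\le W$ exceeds that of Eq.~(\ref{best}).

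The TSSCM also misses the opposite limit $W=0$, $D\to\infty$, where it is calibrated to $2\sqrt{\epsilon D}$. The theorem of \cite{bcd} states that $V\sim\sqrt{2\lambda}$ as $\lambda\to\infty$, for hopping rate $\lambda/2$ and birth rate $1/2$ in each direction. In the present units this reads $V\sim2\sqrt{2\epsilon D}$, because a particle gives birth on both sides. Both limits lie outside the range of the simulations shown in \cite{kt2}.

To conclude, we have obtained exact representations of the front velocity of $A\leftrightarrow2A$ with exclusion for all rates. The velocity is analytic, so it has no singularity at $W=D$, where monotonicity is lost, or at any other finite rates with $\epsilon>0$. The $\ell$ site scheme approximates it with exponentially small error, and for $D\le W$ a closed formula does so with a uniform relative error.

Three limitations remain. The constants in (B) are not optimized. The closed bounds (\ref{bound1}) can be far apart when $D$ is much larger than $\epsilon$ and $W$, where one has to use Eq.~(\ref{series}) or $V_\ell$. Finally, we have treated arbitrary initial states only for $D\ge W$; for $D<W$ the left half starts in equilibrium.

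\end{document}
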